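# A short proof of synchronisation for the Hopf normal form with additive noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doan, Engel, Lamb and Rasmussen showed that the Hopf normal form with additive noise has a random attractor, that the attractor is an exponentially attracting point when the top Lyapunov exponent is negative, and that this happens for small shear. We give a short proof that uses no stable manifold theorem and no general criterion for attractors or synchronisation. The main observation is that a strong constant force makes the equation globally stable, whatever the shear. The conclusion is also stronger: the image of the whole plane shrinks exponentially. One further computation gives their two finite-time theorems, with the sharp shear threshold.

## 1. Results

Identify $\mathbb R^2$ with $\mathbb C$, with inner product $\langle z,w\rangle=\operatorname{Re}(z\bar w)$. The equation of [DELR] is
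$$dZ=f(Z)\,dt+\sigma\,dW,\qquad f(z)=\mu z-c|z|^2z,\qquad \mu=\alpha+i\beta,\quad c=a+ib,$$
where $a,\sigma>0$ and $b$ is the shear.

Let $\mathbb P$ be Wiener measure on the continuous paths $\omega:\mathbb R\to\mathbb C$ with $\omega(0)=0$, and let $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. Write $Z_t=\varphi_t(\omega,z)$ for the solution of
$$Z_t=z+\int_0^tf(Z_s)\,ds+\sigma\omega(t),$$
and put $\Phi_t=D_z\varphi_t$. The stationary law $\rho$ has density
$$p(z)=K\exp\frac{2\alpha|z|^2-a|z|^4}{2\sigma^2},$$
where $K$ is the normalising constant. Indeed, $f-\frac{\sigma^2}{2}\nabla\log p=i(\beta-b|z|^2)z$ is divergence free and tangent to circles. Let $\lambda$ be the top Lyapunov exponent, recalled in (3) below.

The main theorem combines Theorems A, B and C of [DELR].

**Theorem 1.**

**(A)** The solutions exist for all $\omega$, $z$ and $t\ge0$ and form a random dynamical system. It has a random attractor $A(\omega)$ that is compact, tempered, invariant and measurable with respect to the past. In the pullback sense, $A$ attracts the whole plane, and hence every tempered set.

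**(B)** If $\lambda<0$, then $A(\omega)$ is almost surely a single point, with law $\rho$, and
$$\limsup_{t\to\infty}\frac1t\log\,\sup_{z,z'\in\mathbb C}|\varphi_t(\omega,z)-\varphi_t(\omega,z')|\le\lambda\qquad\text{a.s.}$$

**(C)** We have $\lambda<0$ whenever
$$|b|\le\kappa:=a\sqrt{q(q+2)},\qquad q:=\frac{\pi K\sigma^2}{\alpha+\pi K\sigma^2}.$$

As in [DELR], $K$ in (C) is the normalising constant. The closed form printed there must be divided by $2\pi e^{\alpha^2/(2a\sigma^2)}$, as Baxendale pointed out [B, Remark 2.1].

The other two theorems of [DELR], E and F, are proved in Section 5.

### Previous work

Statement numbers, and my comments on proofs, refer to the arXiv versions.

In [DELR], part (A) is proved by an Ornstein–Uhlenbeck conjugation, a chain of tempered estimates and an existence theorem for attractors. Part (B) uses the criterion of Flandoli, Gess and Scheutzow [FGS, Theorem 2.14], which requires asymptotic stability, swift transitivity and contraction on large sets. The multiplicative ergodic theorem and a stable manifold theorem supply the stability. A second application of a stable manifold theorem gives exponential convergence for each fixed pair of points. I know of no simpler proof; the later papers [CE, B], which treat positive exponents, quote this one.

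Part (C) rests on a bound of DeVille, Namachchivaya and Rapti [DNR], extended in [DELR]. Its shortest presentation that I know is [B, §2.1], which uses the Furstenberg–Khasminskii formula.

### What is new

1. **A direct proof of (A) and (B).** It consists of two differential inequalities, an application of Birkhoff's theorem and a zero–one law. None of the machinery listed above is used. The convergence in (B) is uniform over all initial points, with rate at least $|\lambda|$.

2. **One control for every shear (Lemma 2).** This replaces swift transitivity and contraction on large sets, and it repairs a step. The proof of [DELR, Proposition 4.3] asserts that $f$ is strictly monotone on distant discs. By (5) below,
$$\max_{|v|=1}\langle Df(z)v,v\rangle=\alpha+(|c|-2a)|z|^2,$$
so this fails when $|b|>\sqrt3\,a$. Such shears do occur in (B), since $\kappa>\sqrt3\,a$ for $\alpha<0$.

3. **One test path for Theorems E and F (Lemma 4).** Their hypotheses $|b|<a$ and $b>2a$ improve to the sharp threshold $\sqrt3\,a$. Baxendale [B, Remark 2.2] noticed this threshold for the instantaneous growth rate, and its relevance to these theorems.

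For (C), I keep the known bound and give an elementary proof of its strictness, which is needed at $|b|=\kappa$.

Several ideas are borrowed. Steering into a stable set and then applying a zero–one law is the plan of [FGS], where constant forcing is also used under a monotonicity hypothesis. Lemma 3 is a classical block argument; compare Le Jan [LJ]. Bounds independent of the initial point are well known for superlinear damping; see [LZ] for a general version and [GT] for their use in uniform synchronisation. Everything needed from these ideas is proved below.

### Background used

Besides elementary ODE theory and Birkhoff's theorem, we use three standard facts.

* Wiener measure gives positive mass to every nonempty open set of paths, and $\theta_1$ is ergodic.
* A stationary nondegenerate diffusion on $\mathbb R^2$ with smooth coefficients is mixing. This is Doob's theorem [DZ, Theorem 4.2.1].
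* For a log-integrable matrix cocycle over an ergodic map, $n^{-1}\log\|\Phi_n\|$ converges almost surely to $\inf_n n^{-1}\mathbb E\log\|\Phi_n\|$ [FK]. This is the theorem that defines $\lambda$.

## 2. The flow and its attractor

Put $M_t(\omega)=\max_{0\le s\le t}|\omega(s)|$.

**Lemma 1.** Solutions exist for all positive times. There is a constant $C$ such that, for all $\omega$, $z$ and $t>0$,
$$|\varphi_t(\omega,z)|\le\min\{|z|,(at)^{-1/2}\}+C(1+M_t).\tag{1}$$

*Proof.* On $[0,t]$, the function $u=Z-\sigma\omega$ solves the ODE $\dot u=f(u+\sigma\omega)$. Expanding the cubic gives
$$\big|f(u+w)+c|u|^2u\big|\le C_1\big(|u|+|w|+|u|^2|w|+|w|^3\big).$$
For a large constant $C_0$, the right side is at most $\frac a2|u|^3$ whenever $|w|\le\sigma M_t$ and $|u|\ge R:=C_0(1+M_t)$. So $|u|\ge R$ implies $\langle u,\dot u\rangle\le-\frac a2|u|^4$, that is, $\frac d{ds}|u|^{-2}\ge a$.

Thus $u$ cannot leave the disc $|u|\le R$, and until it enters that disc we have $|u(s)|^{-2}\ge|z|^{-2}+as$. This excludes blow-up and gives (1). ∎

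By the ODE for $u$, both $\varphi$ and $\Phi$ are jointly continuous in $(t,\omega,z)$. Uniqueness gives the cocycle identity $\varphi_{t+s}(\omega,\cdot)=\varphi_t(\theta_s\omega,\varphi_s(\omega,\cdot))$.

**Proof of (A).** For $t>0$, let $A_t(\omega)$ be the closure of $\varphi_t(\theta_{-t}\omega,\mathbb C)$. These sets are compact by (1) and decrease in $t$ by the cocycle identity. Hence they converge in Hausdorff distance to the nonempty compact set
$$A(\omega)=\bigcap_{t>0}A_t(\omega).$$
So $A$ attracts the plane. Letting $t\to\infty$ in $\varphi_s(\omega,A_t(\omega))=A_{t+s}(\theta_s\omega)$ gives the invariance $\varphi_s(\omega,A(\omega))=A(\theta_s\omega)$.

For a dense sequence $(z_j)$ in $\mathbb C$,
$$\operatorname{dist}(x,A(\omega))=\lim_n\,\inf_j|x-\varphi_n(\theta_{-n}\omega,z_j)|.$$
This is jointly measurable in $(\omega,x)$ and depends only on the past of $\omega$. Finally, $\omega(t)=O(|t|)$ almost surely as $|t|\to\infty$. By (1), the set $A(\theta_t\omega)\subset A_1(\theta_t\omega)$ therefore lies within distance $O(|t|)$ of the origin, so $A$ is tempered. ∎

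This proof also works for $\sigma=0$.

**The exponent.** Give the pair $(\omega|_{[0,\infty)},z)$ the law $\mathbf Q=\mathbb P\otimes\rho$, and write $\mathbb E$ for its expectation. This pair and the path $(Z_t)_{t\ge0}$ determine each other. Hence
$$\Theta_N(\omega,z)=(\theta_N\omega,Z_N)$$
is the time-$N$ shift of the stationary diffusion. It preserves $\mathbf Q$ and is ergodic for every $N>0$.

Since $\|Df(x)\|\le|\mu|+3|c||x|^2$, Gronwall's inequality and (1) give
$$G_N(\omega,z):=\max_{t\le N,\ |x-z|\le1}\big|\log\|\Phi_t(\omega,x)\|\big|\le C_N(1+|z|^2+M_N^2)\in L^1(\mathbf Q).\tag{2}$$
We can therefore define
$$\lambda=\lim_{n\to\infty}\frac1n\log\|\Phi_n\|=\inf_{n\ge1}\frac1n\mathbb E\log\|\Phi_n\|\qquad\mathbf Q\text{-a.s.}\tag{3}$$
This is the $\lambda_{\rm top}$ of [DELR], because under their Markov measure the future noise and the initial point have joint law $\mathbf Q$.

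## 3. A negative exponent implies synchronisation

The first lemma says that the noise can squeeze the whole plane into any disc about a distant point.

**Lemma 2.** Let $a|y|^2>2|\mu|$, and let $U$ be an open disc centred at $y$. There are $T>0$ and an event of positive probability, depending only on $\omega|_{[0,T]}$, on which $\varphi_T(\omega,\mathbb C)\subset U$.

*Proof.* Put
$$H(z)=\tfrac14|z|^4-|y|^2\langle y,z\rangle,\qquad g=\nabla H=|z|^2z-|y|^2y.$$
For the noise path $h(t)=-tf(y)/\sigma$, the equation becomes
$$\dot z=f(z)-f(y)=\mu(z-y)-cg.$$
The identity
$$2\langle g,z-y\rangle=(|z|^2+|y|^2)|z-y|^2+(|z|^2-|y|^2)^2$$
shows that $|g|\ge\frac12|y|^2|z-y|$. The shear drops out of $\langle g,cg\rangle=a|g|^2$, so
$$\frac d{dt}H(z)=\langle g,\mu(z-y)\rangle-a|g|^2\le-\Big(a-\frac{2|\mu|}{|y|^2}\Big)|g|^2.\tag{4}$$

The function $H$ tends to infinity at infinity, and $y$ is its only critical point. So some sublevel set $\{H<\eta\}$ contains $y$ and lies in $U$. By (4), this set is forward invariant, and outside it $H$ decreases at a rate bounded away from zero.

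Let $D=\{|z|\le a^{-1/2}+2C\}$. It follows that $\varphi_S(h,D)\subset U$ for some $S>0$. Since $D$ is compact, the paths $\omega$ with $\varphi_S(\omega,D)\subset U$ form an open set. It contains $h$, so it has positive probability.

By (1), $M_1\le1$ implies $\varphi_1(\omega,\mathbb C)\subset D$. Take $T=S+1$ and intersect the independent events $\{M_1\le1\}$ and $\{\varphi_S(\theta_1\omega,D)\subset U\}$. ∎

The second lemma says that small discs $B(z,\delta)$ contract.

**Lemma 3.** Let $\lambda<\gamma<0$. For $\mathbf Q$-almost every $(\omega,z)$ there is $\delta>0$ with $\operatorname{diam}\varphi_t(\omega,B(z,\delta))=O(e^{\gamma t})$.

*Proof.* By (3), choose $N$ with $\mathbb E\log\|\Phi_N\|<\gamma N$. By (2) and dominated convergence, there is $\varepsilon\in(0,1]$ such that
$$L(\omega,z)=\max_{|x-z|\le\varepsilon}\log\|\Phi_N(\omega,x)\|$$
satisfies $\mathbb EL<\gamma N$. Put $S_n=\sum_{k=0}^{n-1}L\circ\Theta_N^k$. Birkhoff's theorem gives, almost surely,
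$$S_n/n\to\mathbb EL,\qquad G_N\circ\Theta_N^n/n\to0.$$

In particular, we can choose $\delta>0$ with $\delta e^{S_n}\le\varepsilon$ for all $n\ge0$. Induction and the mean value inequality then give
$$\varphi_{nN}(\omega,B(z,\delta))\subset B(Z_{nN},\delta e^{S_n}).$$
For $nN\le t\le(n+1)N$, the diameter is therefore at most $2\delta\exp(S_n+G_N\circ\Theta_N^n)=O(e^{\gamma t})$. ∎

**Proof of (B).** Put
$$d_t(\omega)=\operatorname{diam}\varphi_t(\omega,\mathbb C),\qquad\Lambda=\limsup_{t\to\infty}\frac1t\log d_t.$$
Since $d_{t+1}(\omega)\le d_t(\theta_1\omega)$, we have $\Lambda\le\Lambda\circ\theta_1$. The two sides have the same law, so they agree almost surely. By ergodicity, $\Lambda$ is almost surely constant.

Fix $\gamma\in(\lambda,0)$. Since $p>0$, Fubini's theorem gives a point $y$ with $a|y|^2>2|\mu|$ at which the conclusion of Lemma 3 holds for almost every $\omega$. Hence, for some deterministic disc $U=B(y,1/k)$, the event
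$$F=\{\omega:\operatorname{diam}\varphi_t(\omega,U)=O(e^{\gamma t})\}$$
has positive probability.

The event of Lemma 2 is independent of $\{\theta_T\omega\in F\}$. On their intersection, which has positive probability, $\Lambda\le\gamma$. Since $\Lambda$ is constant and $\gamma$ was arbitrary, $\Lambda\le\lambda$ almost surely.

By invariance, $\operatorname{diam}A(\theta_t\omega)\le d_t(\omega)\to0$. The law of the left side does not depend on $t$, so $A$ is almost surely a point. Finally, under $\mathbb P\otimes\rho$ we have $|Z_t-A(\theta_t\omega)|\le d_t\to0$, and $Z_t$ has law $\rho$. Hence $A$ has law $\rho$. ∎

## 4. Small shear implies a negative exponent

A tangent vector $\xi_t=\Phi_t\xi_0$ solves
$$\dot\xi=(\mu-2c|Z|^2)\xi-cZ^2\bar\xi.\tag{5}$$
Therefore
$$\frac d{dt}\log|\xi|=\alpha-2a|Z|^2-\frac{\operatorname{Re}\big(c(Z\bar\xi)^2\big)}{|\xi|^2}\le\alpha+(|c|-2a)|Z|^2.\tag{6}$$

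**Proof of (C).** Integrating (6) gives
$$\log\|\Phi_1\|\le\alpha+(|c|-2a)\int_0^1|Z_t|^2dt.$$
We claim that for each $z\ne0$ this is almost surely strict.

Suppose equality holds, and choose a unit vector $\xi_0$ attaining $\|\Phi_1\|$. Then (6) is an equality throughout $[0,1]$. So $Z_t\bar\xi_t$ stays on the line $\{w:cw^2\in(-\infty,0]\}$, which must be $\mathbb Rz\bar\xi_0$. Since $\xi$ is $C^1$,
$$Z_t\bar\xi_t=(z+\sigma\omega(t))\bar\xi_0+O(t)\qquad(t\downarrow0).$$
The component of $\omega(t)$ perpendicular to $z$ is therefore $O(t)$. This component is a real Brownian motion, so that event has probability zero. The claim follows.

With $m=\int|z|^2d\rho$, the claim and (3) give
$$\lambda<\alpha+(|c|-2a)m.$$
Substituting $s=|z|^2$,
$$\alpha-am=\pi K\int_0^\infty(\alpha-as)\,e^{(2\alpha s-as^2)/(2\sigma^2)}\,ds=-\pi K\sigma^2.$$
Thus $q=\pi K\sigma^2/(am)>0$ and $\alpha=am(1-q)$, so
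$$\lambda<m\big(|c|-a(1+q)\big).$$
The right side is nonpositive exactly when $b^2\le a^2q(q+2)$. ∎

This completes the proof of Theorem 1.

## 5. The finite-time theorems

For $t>0$, write the singular values of $\Phi_t(\omega,z)$ as $e^{t\chi_1}\ge e^{t\chi_2}$. The numbers $\chi_1,\chi_2$ are the largest and smallest finite-time Lyapunov exponents. Put
$$\alpha^*=\begin{cases}\alpha,&|b|\le\sqrt3\,a,\\+\infty,&|b|>\sqrt3\,a.\end{cases}$$

We recall two definitions from [DELR], for the case where $A$ is a point. It is *locally uniformly attractive* if, for some $\delta>0$,
$$\lim_{t\to\infty}\ \sup_{|x|<\delta}\ \operatorname*{ess\,sup}_\omega|\varphi_t(\omega,A(\omega)+x)-A(\theta_t\omega)|=0.$$
It is *globally uniformly attractive* if this holds for every $\delta$.

Let $\Psi_t(\omega)=\Phi_t(\omega,A(\omega))$ and $\Psi_{-t}(\theta_t\omega)=\Psi_t(\omega)^{-1}$ for $t\ge0$. A *dichotomy at* $\gamma\in\mathbb R$ consists of an invariant projector $P(\omega)$ and constants $C_*,\varepsilon>0$ such that, almost surely,
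$$\|\Psi_tP\|\le C_*e^{(\gamma-\varepsilon)t}\quad(t\ge0),\qquad\|\Psi_t(I-P)\|\le C_*e^{(\gamma+\varepsilon)t}\quad(t\le0).$$
A dichotomy at $+\infty$ (respectively $-\infty$) is one at some finite rate with $P=I$ (respectively $P=0$). The *dichotomy spectrum* $\Sigma$ is the set of rates at which there is no dichotomy.

**Theorem 2.**

**(F)** For every $z$ and every $t>0$,
$$\operatorname*{ess\,sup}_\omega\chi_1=\alpha^*,\qquad\operatorname*{ess\,inf}_\omega\chi_2=-\infty.$$

**(E)** If $|b|<\sqrt3\,a$, then $\lambda<0$ for all $\alpha\le0$ and all sufficiently small $\alpha>0$. Whenever $\lambda<0$, the following hold.

1. If $\alpha<0$ and $|b|\le\sqrt3\,a$, then $A$ is globally uniformly attractive. If $\alpha>0$, it is not locally uniformly attractive.
2. $\Sigma=[-\infty,\alpha^*]$.
3. The formulas in (F) also hold with $z=A(\omega)$. In particular, for $|b|\le\sqrt3\,a$, the point $A$ is finite-time attractive ($\chi_1<0$ almost surely) when $\alpha<0$, and is not when $\alpha>0$.

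**Lemma 4.** For all $z\in\mathbb C$, $t>0$ and $R\ge0$, the support of the law of $(\chi_1,\chi_2)$ contains the point
$$\big(\alpha+(|c|-2a)R^2,\ \ \alpha-(|c|+2a)R^2\big).\tag{7}$$
When $\lambda<0$, the same holds with $z=A(\omega)$.

*Proof.* In (5), replace $Z$ by the rotating path $Re^{i\nu s}$, where $\nu=\beta-2bR^2$. Then $v=e^{-i\nu s}\xi$ solves
$$\dot v=(\alpha-2aR^2)v-cR^2\bar v.$$
The map $v\mapsto-c\bar v$ is $|c|$ times a reflection. So this system has a constant symmetric matrix whose eigenvalues are the two numbers in (7). Rotations preserve singular values, so these numbers are exactly the exponents along the rotating path.

Now replace the path on $[0,\delta]$ by the segment from $z$ to $Re^{i\nu\delta}$, and call the result $\zeta$. It is the solution starting at $z$ for the noise
$$\omega(s)=\sigma^{-1}\Big(\zeta(s)-z-\int_0^sf(\zeta(r))\,dr\Big).$$
The exponents depend continuously on $\omega$, and Wiener measure has full support. Hence the exponents along $\zeta$ lie in the support of the law of $(\chi_1,\chi_2)$.

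As $\delta\to0$, the coefficients of (5) converge in $L^1[0,t]$, so these exponents tend to (7). Since supports are closed, the first assertion follows. For the second, condition on $A$, which is independent of the future noise. ∎

**Proof of Theorem 2.** The condition $|b|\le\sqrt3\,a$ means $|c|\le2a$. In that case (6) gives
$$\|\Phi_t(\omega,z)\|\le e^{\alpha t}\qquad\text{for all }\omega,\ z\text{ and }t\ge0.\tag{8}$$
Parts (F) and (E3) follow from (8) and Lemma 4, on taking $R=0$ and letting $R\to\infty$.

For $\alpha\le0$ we have $q\ge1$, so $\kappa\ge\sqrt3\,a$. Since $\kappa$ is continuous in $\alpha$, Theorem 1(C) gives the first sentence of (E).

*Proof of (E1).* The first assertion follows from (8). Let $\alpha>0$ and $x\ne0$. The function
$$(\omega,z)\mapsto|\varphi_t(\omega,z+x)-\varphi_t(\omega,z)|$$
is continuous, and $(\omega|_{[0,\infty)},A(\omega))$ has law $\mathbf Q$, which has full support. So the essential supremum in the definition of uniform attractivity is at least the value at $(\omega,z)=(0,0)$. This value is $r(t)=|\varphi_t(0,x)|$. It solves $\dot r=\alpha r-ar^3$, so it tends to $\sqrt{\alpha/a}>0$.

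*Proof of (E2).* If $\gamma>\alpha^*$, then (8) gives a dichotomy with $P=I$.

Conversely, suppose there is a dichotomy at a real $\gamma\le\alpha^*$. For each $t>0$, almost surely,
$$|\Psi_tv|\le C_*e^{(\gamma-\varepsilon)t}|v|\quad(v\in\operatorname{ran}P),\qquad|\Psi_tv|\ge C_*^{-1}e^{(\gamma+\varepsilon)t}|v|\quad(v\in\ker P).$$
Whether $P$ has rank $0$, $1$ or $2$, it follows that
$$|\chi_j-\gamma|\ge\varepsilon-t^{-1}\log C_*\qquad(j=1,2).$$
For large $t$ this contradicts Lemma 4, because $\gamma$ is a coordinate of (7) for some $R$.

Finally, a dichotomy at $-\infty$ would bound $\chi_2$ below, and one at $+\infty$ would bound $\chi_1$ above. By (E3), the first is always impossible, and the second is impossible when $\alpha^*=+\infty$. ∎
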